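\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\allowdisplaybreaks

\title{Corruption Thresholds and the Robustness of Restaking Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durvasula and Roughgarden proved that if every attack on a restaking network costs at least $1+\gamma$ times its profit, then a shock destroying a $\psi$ fraction of the stake leads to a total loss of at most $(1+1/\gamma)\psi$. Their matching examples use services that can be corrupted only unanimously. We determine how the worst-case loss depends on the corruption threshold $\alpha$ and on the largest share $\delta$ that one validator holds in a service. The loss is at most $(1+\alpha/\gamma)\psi$ plus an explicit correction that vanishes with $\delta$. Under the EigenLayer sufficient condition, no correction is needed. For example, with one-third thresholds, a 10\% buffer and a 0.1\% shock, that condition limits the loss to 0.44\%, where the previous guarantee was 1.1\%.

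We prove matching lower bounds. For every threshold, buffer and shock size we find the first two terms of the worst-case loss as $\delta\to0$, with exact constants. For small buffers and shocks we find the whole curve along which the coefficient falls from $1/\gamma$ to $\alpha/\gamma$. The improvement extends to local guarantees for a coalition of services.
\end{abstract}

\section{Introduction}

\subsection{Shocks in Restaking Networks}

In a restaking network, a validator pledges one deposit to several services. A coalition that holds an $\alpha_s$ fraction of the stake behind a service $s$ can corrupt it and collect a profit, at the price of its deposits. Because deposits are shared, an accidental loss of stake can make an attack profitable, and the stake slashed in that attack can enable the next one.

Durvasula and Roughgarden~\cite{DR} bounded such cascades. A network has \emph{$\gamma$-slack} if every feasible attack costs at least $1+\gamma$ times its profit. Let $R_\psi(G)$ be the worst-case fraction of stake lost when a shock of size $\psi$ hits the network $G$. Their main theorem states that $\gamma$-slack implies
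\begin{equation}\label{eq:DR}
R_\psi(G)<\pa{1+\frac1\gamma}\psi .
\end{equation}
They also showed that \eqref{eq:DR} is tight, and that without slack an arbitrarily small shock can destroy all of the stake.

\subsection{The Role of the Corruption Threshold}

The examples behind both of these lower bounds have $\alpha_s=1$, while consensus protocols typically have thresholds of $1/3$ or $1/2$. This leaves the following question:
\begin{quote}
How much stake can a cascade destroy when all thresholds are at most $\alpha<1$?
\end{quote}
There is a reason to expect a better bound. When a service loses one unit of stake, the stake needed to corrupt it drops by at most $\alpha$. The proof of \eqref{eq:DR} charges a full unit, because it adds all of the shocked validators to the attacking coalition. One would like to add only an $\alpha$ fraction of them. But validators are indivisible, and a single subset of them has to work for arbitrarily many services at once.

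We measure this obstacle by the largest fraction $\delta$ of a service's stake that is held by one validator. Every network has some $\alpha\le1$ and $\delta\le1$, and \eqref{eq:DR} is the worst case over both.

\subsection{Our Results: Threshold-Dependent Robust Security}

Write
\begin{equation}\label{eq:ell}
\psi_c:=\frac{\gamma}{1+\gamma},\qquad
\ell:=1+\ln\pa{1+\frac1\gamma}+\frac12\ln\pa{1+\frac\psi\delta}.
\end{equation}
Our main upper bound (Theorem~\ref{thm:main}) says that $\gamma$-slack implies
\begin{equation}\label{eq:intro}
R_\psi(G)\le\pa{1+\frac\alpha\gamma}\psi+\frac1\gamma\pa{\sqrt{2\alpha\psi\delta\ell}+\frac{\delta\ell}{1-\alpha}+\sqrt{\psi\delta}} .
\end{equation}
The bound does not depend on the number of services or on how they overlap. For fixed $\alpha$, the correction is of lower order as soon as $\psi\gg\delta\ell$. The same theorem shows that, whatever the shock, the attacks that follow it destroy at most an $\alpha/(1+\gamma)+o(1)$ fraction of the stake as $\delta\to0$. This holds even for $\gamma=0$. So when $\alpha<1$ and $\delta$ is small, a small shock cannot wipe out a secure network.

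Slack is hard to verify, and~\cite{DR} propose a scaled version of the EigenLayer condition~\cite{EL} as a checkable substitute. Under that same condition we prove the tight bound $R_\psi(G)\le(1+\alpha/\gamma)\psi$, for every $\delta$ (Theorem~\ref{thm:EL}).

To illustrate, take $\gamma=10\%$ and $\psi=0.1\%$, for which \eqref{eq:DR} gives $1.1\%$, and let $\alpha=1/3$. The EigenLayer condition gives $0.44\%$. Slack alone gives $0.55\%$ when $\delta=10^{-6}$. When $\delta\ge0.002$, the worst case under slack alone is still $1.1\%$.

\subsection{Our Results: Matching Lower Bounds}

Let $L^*$ be the supremum of $R_\psi(G)-\psi$ over all networks with parameters $\alpha,\gamma,\delta$. Theorems~\ref{thm:sub} and~\ref{thm:sat} show that for all fixed $\alpha\in(0,1)$, $\gamma\ge0$ and $\psi\in(0,1]$, as $\delta\to0$,
\[
L^*=\begin{cases}
\dfrac{\alpha\psi}{\gamma}+\dfrac{1+o(1)}{\gamma}\sqrt{\alpha\psi\pa{1-\alpha\psi/\psi_c}\,\delta\ln(1/\delta)}&\text{if }\psi<\psi_c,\\[3ex]
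\dfrac{\alpha}{1+\gamma}+\dfrac{1+o(1)}{1+\gamma}\sqrt{\alpha(1-\alpha)\,\delta\ln(1/\delta)}&\text{if }\psi\ge\psi_c .
\end{cases}
\]
The dependence on $\delta$ cannot be removed. For every $\alpha$, the bound \eqref{eq:DR} is tight for small shocks of size somewhat below $\delta$ (Theorem~\ref{thm:small}). More generally, Corollary~\ref{cor:theta} gives
\[
\gamma L^*-\alpha\psi=\Theta_\alpha\pa{\min\set{\psi,\sqrt{\psi\delta\ell}}}
\]
uniformly over all $\gamma>0$, $\delta\in(0,1]$ and $\psi\le\psi_c/2$.

When $\psi\ll\gamma\ll1$, we determine the transition between the two coefficients (Theorem~\ref{thm:cross}). The ratio $\gamma L^*/\psi$ converges to an explicit function of $a=\lim\delta\ell/\psi$. In particular, in this regime \eqref{eq:DR} is asymptotically tight if and only if $a\ge(1-\alpha)^2\alpha^{\alpha/(1-\alpha)}$. We do not obtain a closed form for $L^*$ at all parameter values. For instance, when $\gamma$ and $\psi/\delta$ are both constants, we generally know the correction only up to a constant factor.

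\subsection{Our Results: Local Guarantees}

Durvasula and Roughgarden also prove a version of \eqref{eq:DR} for the stake that is exclusive to a coalition of services, under a condition that the coalition can check from its own neighborhood. Under that condition, our upper bounds hold locally, with $\alpha$ and $\delta$ measured inside the coalition (Theorem~\ref{thm:local}).

\subsection{Related Work}

The closest work is~\cite{DR}. We take from it the model, the merging of a cascade into one attack, and the use of stable attacks for local guarantees. The underlying cost--profit framework is from the EigenLayer whitepaper~\cite{EL}. We know of no earlier improvement of \eqref{eq:DR} within this model.

Later papers change the model or the question. Chitra and Pai~\cite{CP} limit cascades by assuming submodular attack profits and validators who rebalance in response to rewards. Bar-Zur and Eyal~\cite{BE} introduce elastic networks, in which a validator may attack with part of its stake, and extend the EigenLayer condition to such attacks. Chitra, Penna and Schneider~\cite{CPS} study the splitting of stake across identities. Our fractional coalitions are divisible attacks of this kind, but we use them only as a tool of analysis. Mamageishvili and Sudakov~\cite{MS} compare the capital needed by restaking and by separate protocols. Zhang, Cho and Marmolejo-Coss\'io~\cite{ZCM} study correlated random slashing.

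Our upper bound uses randomized rounding, due to Raghavan and Thompson~\cite{RT}; see~\cite{CHS,CQ} for its use in covering programs. In our setting it is enough to cover most of the profit, which is why the number of services does not appear. The lower bounds use two classical tools, Kolmogorov's converse exponential inequality~\cite{LT} and Cram\'er's change of measure.

\section{Model}

\paragraph{Graphs and attacks.} We use the model of~\cite{DR}. A \emph{restaking graph} $G$ is a finite bipartite graph between services $S$ and validators $V$, with neighborhoods $N(\cdot)$. A validator $v$ has stake $\sigma_v>0$. A service $s$ has at least one validator, a profit $\pi_s\ge0$ and a threshold $\alpha_s\in(0,1]$. We write $\sigma_B$ and $\pi_A$ for sums over sets, put $n_s:=\sigma_{N(s)}$, and normalize so that $\sigma_V=1$.

A pair $(A,B)$ with $A\subseteq S$ and $B\subseteq V$ is an \emph{attacking coalition} if $\sigma_{B\cap N(s)}\ge\alpha_sn_s$ for all $s\in A$. It is a \emph{valid attack} if also $\pi_A>\sigma_B$. For $\gamma\ge0$, the graph has \emph{$\gamma$-slack} if every attacking coalition satisfies
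\begin{equation}\label{eq:slack}
(1+\gamma)\pi_A\le\sigma_B .
\end{equation}

\paragraph{Cascades and stake loss.} Deleting a set $D$ of validators leaves a graph $G\searrow D$, in which thresholds apply to the remaining stake. A \emph{cascade after the shock $D$} is a sequence $(A_1,B_1),\dots,(A_T,B_T)$, possibly empty, in which the $A_t$ are disjoint and each $(A_t,B_t)$ is a valid attack on $G\searrow(D\cup B_1\cup\dots\cup B_{t-1})$. For $\psi\in(0,1]$, let $L_\psi(G)$ be the largest value of $\sum_t\sigma_{B_t}$ over cascades after shocks with $\sigma_D\le\psi$. The loss measure of~\cite{DR} is
\[
R_\psi(G):=\psi+L_\psi(G).
\]

\paragraph{Parameters.} Let $\G(\alpha,\gamma,\delta)$ be the class of graphs with $\gamma$-slack in which $\alpha_s\le\alpha$ and $\sigma_v\le\delta n_s$ for all $s\in S$ and $v\in N(s)$. We study
\[
L^*=L^*(\alpha,\gamma,\delta,\psi):=\sup_{G\in\G(\alpha,\gamma,\delta)}L_\psi(G),
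\]
which is nondecreasing in $\delta\in(0,1]$ and in $\psi$. The quantities $\psi_c$ and, for $\gamma>0$, $\ell$ are always those of \eqref{eq:ell}.

\paragraph{Fractional coalitions.} For $f\in[0,1]^V$, let $\sigma(f):=\sum_v\sigma_vf_v$. We call $(A,f)$ a \emph{fractional coalition} if $\sum_{v\in N(s)}\sigma_vf_v\ge\alpha_sn_s$ for all $s\in A$.

\section{Low Thresholds Dampen Cascades}\label{sec:upper}

We first turn a cascade into a fractional coalition that uses only an $\alpha$ fraction of each shocked validator. We then round that coalition, so that \eqref{eq:slack} applies to it. The first step refines Lemma~1 and Corollary~1 of~\cite{DR}.

\begin{lemma}\label{lem:merge}
For a cascade after a shock $D$, let $A=\bigcup_tA_t$ and $B=\bigcup_tB_t$. Then $\sigma_B\le\pi_A$, and
\[
\sigma_{B\cap N(s)}+\alpha_s\sigma_{D\cap N(s)}\ge\alpha_sn_s\qquad\text{for all }s\in A.
\]
\end{lemma}
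\begin{proof}
Summing $\sigma_{B_t}<\pi_{A_t}$ over $t$ gives the first claim. For $s\in A_t$ and $F=\bigcup_{i<t}B_i$, we have
$\sigma_{B_t\cap N(s)}\ge\alpha_s(n_s-\sigma_{F\cap N(s)}-\sigma_{D\cap N(s)})$. Rearrange and use $\alpha_s\le1$.
\end{proof}

Given $\alpha$ and $\psi$, call $(A,B,D)$ a \emph{witness} if $B\cap D=\emptyset$, $\sigma_D\le\psi$, $\sigma_B\le\pi_A$, and $(A,\one_B+\alpha\one_D)$ is a fractional coalition. When all thresholds are at most $\alpha$, Lemma~\ref{lem:merge} shows that a bound on $\sigma_B$ for all witnesses is a bound on $L_\psi(G)$.

\paragraph{Rounding.} For $w\in(0,1)$ and $t\in[0,1]$, define
\[
g_w(t):=\frac{1-(1-w)^t}{w},
\]
so that $g_w(0)=0$ and $g_w(1)=1$. We recruit validator $v$ with probability $g_w(f_v)$ plus a small additive term. That term applies even when $f_v=0$. The extra recruits take care of services that have too few shocked validators for a sample of them to concentrate.

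\begin{lemma}\label{lem:round}
Let $\alpha<1$, let $(A,f)$ be a fractional coalition on $G\in\G(\alpha,\gamma,\delta)$, and let $\lambda>0$. Put
\[
\xi:=\frac{\delta\lambda}{1-\alpha},\qquad U:=\sum_v\sigma_vf_v(1-f_v),\qquad W:=1-\sigma(f).
\]
Then
\begin{align}
(1+\gamma)(1-e^{-\lambda})\pi_A&\le\sum_v\sigma_vg_w(f_v)+\frac{\xi W}{w}\qquad\text{for all }w\in(0,1),\label{eq:round1}\\
(1+\gamma)(1-e^{-\lambda})\pi_A&\le\sigma(f)+\sqrt{2\xi UW}+\xi W.\label{eq:round2}
\end{align}
\end{lemma}
\begin{proof}
Let $\theta=-\ln(1-w)$. Recruit each $v$ independently with probability
\[
p_v:=\min\set{1,\ g_w(f_v)+\xi(1-f_v)/w},
\]
and let $I_v$ indicate that $v$ is recruited. We claim that the recruits can corrupt any given $s\in A$ with probability at least $1-e^{-\lambda}$.

If $\xi\ge\theta$, then every $p_v$ equals $1$, because $e^{-\theta f_v}-e^{-\theta}\le\theta(1-f_v)$, and the claim is immediate. So let $\xi<\theta$. Then
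\[
\E e^{-\theta I_v}=1-wp_v\le e^{-\theta f_v-\xi(1-f_v)} .
\]
Indeed, if $p_v=1$ this follows from $\xi<\theta$. Otherwise
$1-wp_v=e^{-\theta f_v}-\xi(1-f_v)\le e^{-\theta f_v}(1-\xi(1-f_v))$.

For $v\in N(s)$ let $q_v=\sigma_v/n_s\le\delta$, and let $\bar f=\sum_{v\in N(s)}q_vf_v\ge\alpha_s$. Markov's inequality, followed by Jensen's inequality for the exponents $q_v/\delta\le1$, gives
\begin{align*}
\Pr\Big[\sum_{v\in N(s)}q_vI_v<\alpha_s\Big]
&\le e^{\theta\alpha_s/\delta}\prod_{v\in N(s)}\pa{\E e^{-\theta I_v}}^{q_v/\delta}
\le\exp\pa{\frac{\theta\alpha_s-\theta\bar f-\xi(1-\bar f)}{\delta}}\\
&\le\exp\pa{-\frac{\xi(1-\alpha_s)}{\delta}}\le e^{-\lambda}.
\end{align*}
The third inequality holds because the exponent decreases in $\bar f$. This proves the claim. Now apply \eqref{eq:slack} to the recruits and the services of $A$ that they can corrupt. Taking expectations gives \eqref{eq:round1}.

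In the series $1-(1-w)^t=\sum_{j\ge1}c_jw^j$ we have $c_1=t$, $c_2=t(1-t)/2$, and $0\le c_{j+1}=c_j\frac{j-t}{j+1}\le c_j$. With $r=w/(1-w)$, it follows that $g_w(t)\le t+rt(1-t)/2$. The right side of \eqref{eq:round1} is therefore at most $\sigma(f)+rU/2+(1+1/r)\xi W$. Taking the infimum over $r>0$ gives \eqref{eq:round2}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha<1$, $G\in\G(\alpha,\gamma,\delta)$ and $\psi>0$. If $\gamma>0$, then
\begin{equation}\label{eq:mainA}
\gamma L_\psi(G)\le\min\set{\psi,\ \alpha\psi+\sqrt{2\alpha\psi\delta\ell}+\frac{\delta\ell}{1-\alpha}+\sqrt{\psi\delta}}.
\end{equation}
For every $\gamma\ge0$,
\begin{equation}\label{eq:mainB}
(1+\gamma)L_\psi(G)\le\alpha+\sqrt{\alpha(1-\alpha)\delta\ln(1/\delta)}+2\sqrt\delta .
\end{equation}
Both bounds hold with $\sigma_B$ in place of $L_\psi(G)$, for every witness $(A,B,D)$.
\end{theorem}
\begin{proof}
Let $(A,B,D)$ be a witness. As in~\cite{DR}, the pair $(A,B\cup D)$ is an attacking coalition, so $(1+\gamma)\sigma_B\le\sigma_B+\sigma_D$. Hence $\gamma\sigma_B\le\psi$ and $(1+\gamma)\sigma_B\le1$.

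For $\gamma>0$, apply Lemma~\ref{lem:round} with $f=\one_B+\alpha\one_D$ and $\lambda=\ell$. Here $U=\alpha(1-\alpha)\sigma_D$ and $W=1-\sigma_B-\alpha\sigma_D$. By \eqref{eq:ell},
\[
(1+\gamma)e^{-\ell}\sigma_B\le(1+1/\gamma)e^{-\ell}\psi\le\sqrt{\psi\delta}.
\]
Since $\sigma_B\le\pi_A$, inequalities \eqref{eq:round1} and \eqref{eq:round2} yield
\begin{align}
\gamma\sigma_B&\le\psi g_w(\alpha)+\frac{\delta\ell}{(1-\alpha)w}+\sqrt{\psi\delta}\qquad\text{for all }w\in(0,1),\label{eq:tilt}\\
\gamma\sigma_B&\le\alpha\sigma_D+\sqrt{2\alpha\sigma_D(1-\sigma_B-\alpha\sigma_D)\delta\ell}+\frac{\delta\ell}{1-\alpha}+\sqrt{\psi\delta}.\label{eq:refined}
\end{align}
The second of these completes the proof of \eqref{eq:mainA}.

For \eqref{eq:mainB} we may assume $\delta<1$. Apply \eqref{eq:round2} to the constant vector $f\equiv\alpha$ with $\lambda=\frac12\ln(1/\delta)$. This gives
\[
(1+\gamma)\sigma_B\le\alpha+\sqrt{2\alpha(1-\alpha)\delta\lambda}+\delta\lambda+e^{-\lambda},
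\]
and each of the last two terms is at most $\sqrt\delta$.
\end{proof}

The scaled EigenLayer condition controls fractional coalitions directly, so no rounding is needed. The next theorem sharpens Corollary~2 of~\cite{DR}.

\begin{theorem}\label{thm:EL}
Let $\gamma>0$, let all thresholds of $G$ be at most $\alpha\le1$, and suppose that
\begin{equation}\label{eq:EL}
\sum_{s\in N(v)}\frac{(1+\gamma)\pi_s}{\alpha_sn_s}\le1\qquad\text{for all }v\in V.
\end{equation}
Then $L_\psi(G)\le\alpha\min\set{\psi/\gamma,\ 1/(1+\gamma)}$. This bound is tight for all $\alpha$, $\gamma$ and $\psi$.
\end{theorem}
\begin{proof}
Every fractional coalition $(A,f)$ satisfies
\[
\sigma(f)\ge\sum_{s\in A}\frac{(1+\gamma)\pi_s}{\alpha_sn_s}\sum_{v\in N(s)}\sigma_vf_v\ge(1+\gamma)\pi_A .
\]
For a witness, taking $f=\one_B+\alpha\one_D$ gives $\gamma\sigma_B\le\alpha\psi$, and taking $f\equiv\alpha$ gives $(1+\gamma)\sigma_B\le\alpha$.

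For tightness, take one service with threshold $\alpha$, stake $n<\min\set{1,\psi/\psi_c}$ and profit $\pi=\alpha n/(1+\gamma)$. Split its stake among many equal validators, and let the remaining stake support no service. Then \eqref{eq:EL} holds. Let the shock remove slightly more than a $\psi_c$ fraction of the service's stake. Slightly less than $n/(1+\gamma)$ remains, so there is a valid attack whose cost is as close to $\pi$ as we like. Finally, let $n$ approach its upper limit.
\end{proof}

\section{Lower Bounds for Global Security}\label{sec:lower}

Throughout this section $\alpha\in(0,1)$ is fixed. All of our examples have equal stakes, and all of their thresholds equal $\alpha$.

\paragraph{A symmetric construction.} We divide the validators into attackers $B$, shocked validators $D$ and bystanders $H$. A \emph{type} records how many validators of each class a service has. Formally, it is a triple $(b,d,h)$ of nonnegative integers with $k:=b+d+h\ge1/\delta$ and $b\ge\alpha(b+h)$. For $(x,y,z)\in[0,1]^3$, take independent variables
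\[
X_B\sim\Bin(b,x),\qquad X_D\sim\Bin(d,y),\qquad X_H\sim\Bin(h,z),
\]
and let $X$ be their sum. The type \emph{succeeds} if $X\ge\alpha k$ and \emph{fails} otherwise.

\begin{lemma}\label{lem:sym}
Let $\beta>0$ and $\eta:=1-\beta-\psi>0$. Fix a finitely supported distribution on types, and let $P(x,y,z)$ be the probability that a type drawn from it succeeds. Suppose that some $Q>(1+\gamma)\beta$ satisfies
\begin{equation}\label{eq:goal}
Q\cdot P(x,y,z)\le c(x,y,z):=\beta x+\psi y+\eta z\qquad\text{for all }(x,y,z)\in[0,1]^3 .
\end{equation}
Then $L^*\ge\beta$.
\end{lemma}
\begin{proof}
Choose $\Pi$ with $\beta<\Pi<Q/(1+\gamma)$. Take $n$ validators of stake $1/n$, with $|B|=\ceil{\beta n}$, $|D|=\floor{\psi n}$ and the rest in $H$. For each type, create one service for every set with $b$, $d$ and $h$ members in $B$, $D$ and $H$. Divide a total profit of $\Pi$ among the types according to their probabilities, and evenly within each type. Each validator holds a share $1/k\le\delta$ of each of its services.

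Consider a coalition containing fractions $x,y,z$ of the three classes. As $n\to\infty$, its stake is at least $(1-o(1))c$. A uniformly random service of a given type is obtained by sampling validators with replacement and conditioning on there being no repetition, an event of probability $1-o(1)$. So the profit available to the coalition is at most $(1+o(1))\Pi P$. Both estimates are uniform in $(x,y,z)$. By \eqref{eq:goal}, the graph has $\gamma$-slack for large $n$.

After the shock $D$, the pair $(S,B)$ is an attacking coalition because $b\ge\alpha(b+h)$. It is valid because $\Pi>\sigma_B$ for large $n$.
\end{proof}

\paragraph{Shocks on the scale of one validator.} We first show that a low threshold does not by itself improve \eqref{eq:DR}.

\begin{theorem}\label{thm:small}
If $\gamma>0$ and $\psi/\delta+\psi/(\alpha\psi_c)\le1$, then $L^*=\psi/\gamma$.
\end{theorem}
\begin{proof}
The upper bound is in \eqref{eq:mainA}. Let $0<\beta<\psi/\gamma$ and $Q=\beta+\psi>(1+\gamma)\beta$. Use the single type with $d=1$ and
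\begin{equation}\label{eq:bh}
b=\ceil{\alpha/\delta},\qquad h=\floor{b/\alpha}-b .
\end{equation}
Here $k>b/\alpha\ge1/\delta$, so success requires $X\ge b+1$. We have $1+h/b\le1/\alpha$ and $1+h\le1/\delta+1/\alpha$. The hypothesis therefore gives $\psi(1+h)+\beta(1+h/b)<1$, that is, $\eta>h(\psi+\beta/b)$. Hence
\[
Y:=(\beta/b)X_B+\psi X_D+(\psi+\beta/b)X_H
\]
has mean at most $c$. The $b+1$ trials of $B$ and $D$ have the smallest coefficients in $Y$, so success implies $Y\ge\beta+\psi=Q$. Markov's inequality gives \eqref{eq:goal}, and so $L^*\ge\beta$.
\end{proof}

\paragraph{Shocks below the critical size.} We use the following case of Kolmogorov's converse exponential inequality \cite[Lemma~8.1]{LT}. Consider a sequence of sums $X$ of independent Bernoulli variables, and numbers $t$ with $t/\sqrt{\Var X}\to\infty$ and $t/\Var X\to0$. Then
\begin{equation}\label{eq:kolm}
\Pr[X<\E X-t]\ge\exp\pa{-(1+o(1))\frac{t^2}{2\Var X}}.
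\end{equation}
In the next construction, votes in a service are cheapest to buy from $B$, then from $D$, then from $H$. An efficient coalition must therefore take nearly all of $B$ and about an $\alpha$ fraction of $D$. It then has to pay for the fluctuations of its sample of $D$.

\begin{theorem}\label{thm:sub}
Fix $\zeta\in(0,1)$. Along any sequence of parameters $(\gamma,\delta,\psi)$ with $\psi\le(1-\zeta)\psi_c$ and $\delta\ell/\psi\to0$,
\[
\gamma L^*=\alpha\psi+(1+o(1))\sqrt{2\alpha\psi M\delta\ell},\qquad\text{where }M:=1-\alpha\psi/\psi_c .
\]
\end{theorem}
\begin{proof}
Note that $\delta\to0$, $\psi/\delta\to\infty$, $\ell\to\infty$ and $1-\alpha\le M\le1$.

For the upper bound it suffices to consider witnesses with $\gamma\sigma_B\ge\alpha\psi$. For these, \eqref{eq:refined} gives $\sigma_D\ge(1-o(1))\psi$, and hence $1-\sigma_B-\alpha\sigma_D\le M+o(1)$. Substitute this into \eqref{eq:refined}, whose last two terms are $o(\sqrt{\psi\delta\ell})$.

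For the lower bound, fix $\epsilon\in(0,\zeta)$. Implied constants may depend on $\alpha,\zeta,\epsilon$. Use the single type
\[
k=\ceil{1/\delta},\qquad d=\ceil{(1+\epsilon)(1-\alpha)\psi k/M},\qquad b=\ceil{\alpha(k-d)},\qquad h=k-d-b .
\]
This is eventually a type, because $d/k\le1-\zeta^2+o(1)$. Also $d=\Theta(\psi/\delta)$, so $\ell=o(d)$. Define
\begin{gather*}
\rho=\frac\psi d,\qquad\Delta=(1-\epsilon)\sqrt{2\alpha(1-\alpha)d\ell},\qquad\beta=\frac{\alpha\psi+\rho(\Delta-1)}{\gamma},\\
Q_0=\beta+\rho(\alpha k-b),\qquad Q=Q_0+\rho\Delta .
\end{gather*}
Then $\sqrt d\ll\Delta\ll d$. Since $\alpha d-1<\alpha k-b\le\alpha d$, we have $Q>(1+\gamma)\beta$. Moreover,
\[
\gamma\beta-\alpha\psi=(1+o(1))\frac{1-\epsilon}{\sqrt{1+\epsilon}}\sqrt{2\alpha\psi M\delta\ell}.
\]
As $\epsilon$ is arbitrary, it suffices to show that Lemma~\ref{lem:sym} eventually applies.

We first compare the prices of the three classes. Let $\phi=\psi/\psi_c\le1-\zeta$, so that $\psi/\gamma=\phi-\psi$. Then
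\[
\beta=\alpha(\phi-\psi)+o(1),\qquad\eta=M-(1-\alpha)\psi+o(1),\qquad\rho k=\frac{M}{(1+\epsilon)(1-\alpha)}+o(1).
\]
Using $\rho b\ge\alpha(\rho k-\psi)$ and $\rho h\le(1-\alpha)(\rho k-\psi)$, we get
\[
\rho b-\beta\ge\alpha\pa{\frac1{1+\epsilon}-(1-\zeta)}-o(1),\qquad\eta-\rho h\ge\frac{\epsilon M}{1+\epsilon}-o(1).
\]
Both right sides are eventually above a positive constant, and $\rho k=O(1)$. So $\eta>0$, and there is a constant $\omega>0$ with $\beta\le(1-\omega)\rho b$ and $\eta\ge(1+\omega)\rho h$.

Given $(x,y,z)$, put $\nu=\E X-\alpha k$ and $u=b(1-x)+hz$. Then
\begin{equation}\label{eq:cost}
c=Q_0+\rho\nu+(\rho b-\beta)(1-x)+(\eta-\rho h)z\ge Q_0+\rho(\nu+\omega u).
\end{equation}
Inequality \eqref{eq:goal} is trivial if $c\ge Q$. So assume $c<Q$, which gives $\nu+\omega u<\Delta$. There are three cases, and the estimates in each are uniform in $(x,y,z)$.

\emph{Case 1: $c\le Q/2$.} The variable $Y=(\beta/b)X_B+\rho(X_D+X_H)$ has mean at most $c$ and variance at most $\rho c$. Since $\beta/b\le\rho$ and $X_B\le b$, success implies $Y\ge Q_0$. Eventually $Q_0\ge3Q/4$ and $Q\ge16\rho$. Chebyshev's inequality gives $P\le16\rho c/Q^2\le c/Q$.

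\emph{Case 2: $c>Q/2$ and $\nu\le-\Delta$.} Here $u\le2|\nu|/\omega$ and $\Var X\le d+u$. By Chebyshev's inequality,
\[
P\le\frac{d+2|\nu|/\omega}{\nu^2}\le\frac d{\Delta^2}+\frac2{\omega\Delta}=o(1),
\]
so eventually $P\le1/2<c/Q$.

\emph{Case 3: $c>Q/2$ and $|\nu|<\Delta$.} Here $u\le2\Delta/\omega=o(d)$. Since $dy=\nu+(\alpha k-b)+b(1-x)-hz$, we have $y=\alpha+o(1)$. Hence $\Var X=(1+o(1))\alpha(1-\alpha)d$. By \eqref{eq:kolm}, eventually
\[
1-P\ge\Pr[X<\E X-\Delta]\ge e^{-(1-\epsilon)\ell}.
\]
On the other hand, $Q\ge(1+1/\gamma)\alpha\psi$ and $e^\ell=\Theta\big((1+1/\gamma)\sqrt d\big)$. So \eqref{eq:cost} gives
\[
1-\frac cQ\le\frac{2\rho\Delta}{Q}\le\frac{2\Delta}{(1+1/\gamma)\alpha d}=O\pa{\sqrt\ell\,e^{-\ell}}.
\]
Thus eventually $1-P\ge1-c/Q$, which is \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:theta}
For all $\gamma>0$, $\delta\in(0,1]$ and $0<\psi\le\psi_c/2$,
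\[
\gamma L^*-\alpha\psi=\Theta\pa{\min\set{\psi,\sqrt{\psi\delta\ell}}},
\]
where the implied constants depend only on $\alpha$.
\end{corollary}
\begin{proof}
The upper bound follows from \eqref{eq:mainA}, using its first term when $\delta\ell\ge\psi$ and its second otherwise. By Theorem~\ref{thm:sub} with $\zeta=1/2$, there is $a_0=a_0(\alpha)>0$ such that $\gamma L^*-\alpha\psi\ge\sqrt{\alpha(1-\alpha)\psi\delta\ell}$ whenever $\delta\ell/\psi\le a_0$. If $\delta\ell/\psi>a_0$, decrease $\delta$ until equality holds. This does not increase $L^*$, so $\gamma L^*-\alpha\psi\ge\psi\sqrt{\alpha(1-\alpha)a_0}$.
\end{proof}

\paragraph{The transition.} Corollary~\ref{cor:theta} places the change of coefficient at $\psi\asymp\delta\ell$. For small buffers we can describe it exactly. For $a>0$, define
\[
\kappa(a):=\min\set{1,\ \inf_{0<w<1}\pa{g_w(\alpha)+\frac{a}{(1-\alpha)w}}}.
\]
By the series in the proof of Lemma~\ref{lem:round}, $g_w(\alpha)$ increases continuously and strictly from $\alpha$ to $1$ as $w$ runs over $(0,1)$. So $\kappa(a)\to\alpha$ as $a\to0$. Also, $\kappa(a)<1$ if and only if $a/(1-\alpha)<\max_{0<t<1}(t^\alpha-t)$, that is, if and only if $a<(1-\alpha)^2\alpha^{\alpha/(1-\alpha)}$.

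\begin{theorem}\label{thm:cross}
Along any sequence of parameters with $\gamma\to0$, $\psi/\gamma\to0$ and $\delta\ell/\psi\to a\in(0,\infty)$, we have $\gamma L^*/\psi\to\kappa(a)$.
\end{theorem}
\begin{proof}
The hypotheses give $\ell=(1+o(1))\ln(1/\gamma)$ and $\delta=\Theta(\psi/\ell)=o(\gamma)$. The upper bound follows from \eqref{eq:tilt} and $\gamma L^*\le\psi$.

For the lower bound, fix $0<\kappa_1<\kappa_2<\kappa(a)$. Put $\beta=\kappa_1\psi/\gamma$ and $Q=\beta+\kappa_2\psi>(1+\gamma)\beta$. Then $\beta\to0$, $\eta\to1$ and $Q=(1+O(\gamma))\beta$. Take $b$ and $h$ as in \eqref{eq:bh}, and let $d$ be uniform on $\set{1,\dots,K}$ with $K=\ceil{\ell^2}$. Success of type $d$ requires
\begin{equation}\label{eq:need}
X_B+X_D+X_H>b+\alpha(d-1).
\end{equation}
Suppose that \eqref{eq:goal} is violated along a subsequence, at points $(x,y,z)$ with $P>c/Q$. We show that every type then fails with probability at most $e^{-(1-o(1))\ell}$, and afterwards exhibit a type that fails more often.

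Let $m=bx+hz$. Since $\beta/b\le\eta/h$ and $Q\le2\beta$ eventually, we have $c\ge\beta m/b$ and $P>m/(2b)$. Success requires $X_B+X_H\ge b-K$. If $m<b-K$, Chebyshev's inequality gives $P\le m/(b-K-m)^2$. So in every case $m\ge b-K-\sqrt{2b}$. As $1/b=o(\gamma)$, it follows that $1-P<1-c/Q=O(\sqrt\gamma)$. In particular, the type $d=1$ fails with probability $O(K\sqrt\gamma)=o(1)$.

Put $u=b(1-x)$ and $t=hz$. The type $d=1$ succeeds only if $X_H\ge b-X_B$. If $u>2t$, this has probability at most $(u+t)/(u-t)^2\le6/u$. Hence $u\le2t+12$. Now $c=\beta+\psi y+(\eta/h)t-(\beta/b)u$, where $\beta/b=o(\delta)$ and $\eta/h=(1+o(1))\delta/(1-\alpha)$. Since $c<Q$, we obtain
\begin{equation}\label{eq:cheap}
\kappa_2>\frac{c-\beta}{\psi}\ge y+\pa{\frac a{1-\alpha}-o(1)}\frac t\ell-o(1).
\end{equation}
Thus $Q-c\le2\psi$ and $1-P=O(\gamma)$. Each type therefore fails with probability at most
\begin{equation}\label{eq:rare}
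O(K\gamma)=e^{-(1-o(1))\ell}.
\end{equation}

By \eqref{eq:cheap}, we may pass to a subsequence on which $y\to y^*$ and $t/\ell\to t^*$, with $y^*+at^*/(1-\alpha)<\kappa(a)$. There is $w\in(0,1)$ with $g_w(\alpha)>y^*$ and $wt^*<1$. Indeed, if $y^*\le\alpha$, any small $w$ works. Otherwise $y^*=g_{w_0}(\alpha)$ for some $w_0$. The definition of $\kappa$ then gives $w_0t^*<1$, and we take $w$ slightly above $w_0$. Fix $\bar y=g_w(\alpha)$ and some $\bar t>t^*$ with $w\bar t<1$.

Let $Z$ be a sum of independent $\Bin(d,\bar y)$ and $\Bin(h,\bar t\ell/h)$ variables, and note that $\ell/h\to0$. By \eqref{eq:need} and monotonicity, type $d$ eventually fails with probability at least $\Pr[Z\le\alpha(d-1)]$. Since $1-w\bar y=(1-w)^\alpha$,
\[
\E(1-w)^Z=(1-w)^{\alpha d}e^{-(w\bar t+o(1))\ell}.
\]
Reweight the law of the trials by $(1-w)^Z$. They remain independent, and each success probability $p$ becomes $p(1-w)/(1-wp)$. In particular, $\bar y$ becomes
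\[
y'=\frac{(1-w)^{1-\alpha}-(1-w)}{w}<\alpha,
\]
by Bernoulli's inequality. Fix $\epsilon>0$ and choose $d=\ceil{(1+\epsilon)(1-w)\bar t\ell/(\alpha-y')}$, which is eventually at most $K$. Under the new law, $Z$ has mean $\alpha d-(\epsilon(1-w)\bar t+o(1))\ell$ and variance $O(\ell)$. It therefore lies in $[\alpha d-2\epsilon\bar t\ell,\ \alpha(d-1)]$ with probability $1-o(1)$. Undoing the reweighting gives
\[
\Pr[Z\le\alpha(d-1)]\ge(1-w)^{2\epsilon\bar t\ell}\,e^{-(w\bar t+o(1))\ell}.
\]
Since $w\bar t<1$, this contradicts \eqref{eq:rare} when $\epsilon$ is small. So \eqref{eq:goal} eventually holds, and $\gamma L^*/\psi\ge\kappa_1$.
\end{proof}

\paragraph{Shocks at or above the critical size.} It remains to match \eqref{eq:mainB}. The next theorem includes networks with no slack.

\begin{theorem}\label{thm:sat}
Fix $\gamma\ge0$ and $\psi>0$ with $\psi\ge\psi_c$. As $\delta\to0$,
\[
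(1+\gamma)L^*=\alpha+(1+o(1))\Delta,\qquad\text{where }\Delta:=\sqrt{\alpha(1-\alpha)\delta\ln(1/\delta)} .
\]
\end{theorem}
\begin{proof}
The upper bound is \eqref{eq:mainB}. Let $\beta_0=\alpha/(1+\gamma)$. Since $\psi_c<1-\beta_0$ and $L^*$ is monotone in $\psi$, we may assume that $\eta_0:=1-\beta_0-\psi>0$. The condition $\psi\ge\psi_c$ says that $\alpha\eta_0\le(1-\alpha)\beta_0$. Fix $\epsilon\in(0,1)$ and put
\[
\beta=\beta_0+\frac{(1-\epsilon)\Delta}{1+\gamma},\qquad Q=\alpha+(1-\epsilon)\Delta+\delta>(1+\gamma)\beta .
\]
We use four types with $k=\ceil{1/\delta}$, obtained from the proportions
\[
q^0=(\beta_0,\psi,\eta_0),\qquad q^1=(1,0,0),\qquad q^2=(0,1,0),\qquad q^3=(\alpha,0,1-\alpha).
\]
For proportions $(q_B,q_D,q_H)$, take $d=\floor{(k-1)q_D}$, $h=\floor{(k-1)q_H}$ and $b=k-d-h$. Then $b\ge\alpha(b+h)$, and the proportions change by $O(\delta)$. Let $P_i$ be the success probability of type $i$. By Markov's inequality, $P_i\le\max\set{x,y,z}/\alpha=O(c)$. So there is a constant $m\in(0,1/4)$ with $m(P_1+P_2+P_3)\le c/2$ for all small $\delta$. Give types $1,2,3$ probability $m$ each, and give the rest to type $0$.

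Suppose that there are points with $P>c/Q$ along a sequence $\delta\to0$. We may assume that they converge to $(x^*,y^*,z^*)$. Let $X$ be the count for type $0$, and let $\mu=\E X/k$. Then
\begin{equation}\label{eq:cmu}
c=\mu+\frac{(1-\epsilon)\Delta}{1+\gamma}(x-z)+O(\delta c),
\end{equation}
and in particular $\mu=(1+O(\Delta))c$. Eventually $Q\le1$, so $P_0>c/2\ge\mu/3$. If $\mu<\alpha$, Chebyshev's inequality gives $P_0\le\mu/(k(\alpha-\mu)^2)$. Hence $\mu\ge\alpha-\sqrt{3/k}$. Together with $c<Q$, this shows that $\mu$ and $c$ are both $\alpha+O(\Delta)$. Thus $1-P<1-c/Q=O(\Delta)$, and each of the four types fails with probability $O(\Delta)$.

By the law of large numbers for types $1,2,3$,
\[
x^*\ge\alpha,\qquad y^*\ge\alpha,\qquad\alpha x^*+(1-\alpha)z^*\ge\alpha .
\]
The vector $q^0$ is a convex combination of $q^1,q^2,q^3$ with positive weights on $q^2$ and $q^3$. Since $\mu\to\alpha$, the last two inequalities are equalities. So for some $r\in[0,1]$,
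\[
(x^*,y^*,z^*)=(\alpha+(1-\alpha)r,\ \alpha,\ \alpha-\alpha r),\qquad x^*-z^*=r .
\]
Define $\tau$ by $\Var X/k\to\tau\alpha(1-\alpha)$. The trials in $D$ alone give $\tau\ge\psi$. Using $\alpha\eta_0\le(1-\alpha)\beta_0$, we also have
\[
\tau\alpha(1-\alpha)=\alpha(1-\alpha)-\beta_0(1-\alpha)^2r^2-\eta_0\alpha^2r^2\ge\alpha(1-\alpha)-\beta_0(1-\alpha)r^2 .
\]
Hence $1\ge\tau\ge1-r/(1+\gamma)$.

We claim that $\mu-\alpha\ge(\sqrt\tau-o(1))\Delta$. Otherwise $\mu-\alpha\le\lambda\sqrt\tau\Delta$ along a subsequence, for a fixed $\lambda\in(0,1)$. Then \eqref{eq:kolm} with $t=k\lambda\sqrt\tau\Delta$ gives $1-P_0\ge\delta^{\lambda^2/2+o(1)}$, contradicting $1-P_0=O(\Delta)$. Now \eqref{eq:cmu} yields
\[
\liminf\frac{c-\alpha}{\Delta}\ge\sqrt\tau+\frac{(1-\epsilon)r}{1+\gamma}
\ge\epsilon\tau+(1-\epsilon)\pa{\tau+\frac r{1+\gamma}}\ge\epsilon\psi+1-\epsilon .
\]
This contradicts $c<Q$. So \eqref{eq:goal} holds for all small $\delta$, and $L^*\ge\beta$. Finally, let $\epsilon\to0$.
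\end{proof}

\section{Local Security}

We recall the local setting of~\cite{DR}. For $C\subseteq S$, let $\Gamma:=\set{v\in V\mid N(v)\subseteq C}$ be the validators exclusive to $C$, and assume $\Gamma\ne\emptyset$.

\paragraph{Stable attacks and local loss.} A valid attack $(A,B)$ is \emph{stable} if $\sigma_{B\setminus B'}<\pi_{A\setminus A'}$ for every other valid attack $(A',B')$ with $A'\subseteq A$ and $B'\subseteq B$. Let $L_\psi(C,G)$ be the largest value of $\sum_t\sigma_{B_t\cap\Gamma}/\sigma_\Gamma$ over cascades of stable attacks after shocks $D$ with $\sigma_{D\cap\Gamma}\le\psi\sigma_\Gamma$. The shock is unrestricted outside $\Gamma$.

\paragraph{Local slack.} We say that $C$ has \emph{local $\gamma$-slack} if $(1+\gamma)\pi_X\le\sigma_Y$ for all $X\subseteq C$ and $Y\subseteq\Gamma$ such that $(X,Y\cup(V\setminus\Gamma))$ is an attacking coalition. This follows from the condition on attack headers under which Theorem~5 of~\cite{DR} proves $L_\psi(C,G)<\psi/\gamma$.

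\begin{theorem}\label{thm:local}
Suppose that $C$ has local $\gamma$-slack, and that $\alpha_s\le\alpha<1$ and $\sigma_v\le\delta\sigma_{N(s)\cap\Gamma}$ for all $s\in C$ and $v\in N(s)\cap\Gamma$. Then the bounds of Theorem~\ref{thm:main} hold with $L_\psi(C,G)$ in place of $L_\psi(G)$.
\end{theorem}
\begin{proof}
For $s\in C$ let $o_s=\sigma_{N(s)\setminus\Gamma}$. If $o_s\ge\alpha_sn_s$, local slack forces $\pi_s=0$. Let $C'$ consist of the other services of $C$. Let $G'$ be the subgraph on $C'$ and $\Gamma$, with thresholds
\[
\alpha'_s:=\frac{\alpha_sn_s-o_s}{n_s-o_s}\in(0,\alpha_s].
\]
A pair $(X,Y)$ is an attacking coalition on $G'$ exactly when $(X,Y\cup(V\setminus\Gamma))$ is one on $G$. After dividing stakes and profits by $\sigma_\Gamma$, we therefore have $G'\in\G(\alpha,\gamma,\delta)$.

Take a cascade of stable attacks after an admissible shock $D$, and let $A$ and $B$ be its unions. By Theorem~\ref{thm:main}, it suffices to show that $(A\cap C',B\cap\Gamma,D\cap\Gamma)$ is a witness on $G'$. Validators outside $\Gamma$ contribute at most $o_s$ to the left side of the inequality in Lemma~\ref{lem:merge}. Hence, for $s\in A\cap C'$,
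\[
\sigma_{B\cap\Gamma\cap N(s)}+\alpha\sigma_{D\cap\Gamma\cap N(s)}\ge\alpha_sn_s-o_s=\alpha'_s\sigma_{N(s)\cap\Gamma}.
\]

It remains to compare stake and profit. No validator of $\Gamma$ supports a service outside $C$, so $(A_t\setminus C,B_t\setminus\Gamma)$ is an attacking coalition at step $t$. We claim that $\sigma_{B_t\cap\Gamma}\le\pi_{A_t\cap C}$. If that coalition equals $(A_t,B_t)$, both sides are zero. If it is a different valid attack, the claim follows from stability. If it is not valid, then $\pi_{A_t\setminus C}\le\sigma_{B_t\setminus\Gamma}$, and the claim follows from $\sigma_{B_t}<\pi_{A_t}$. Summing over $t$ gives $\sigma_{B\cap\Gamma}\le\pi_{A\cap C}=\pi_{A\cap C'}$.
\end{proof}

\begin{corollary}
The lower bounds of Theorems~\ref{thm:small}, \ref{thm:sub} and~\ref{thm:cross} also hold for the worst case of $L_\psi(C,G)$ under the hypotheses of Theorem~\ref{thm:local}.
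\end{corollary}
\begin{proof}
Take $C=S$. We need only check that the attack $(S,B)$ of Lemma~\ref{lem:sym} is stable. Every type used in these three theorems has $b=\ceil{\alpha(b+h)}\ge1$. So after the shock, a subset of $B$ corrupts a service only if it contains all of that service's validators in $B$. By symmetry, a subset containing an $x$ fraction of $B$ collects at most $x\Pi$, and its net profit is at most $x(\Pi-\sigma_B)$. All services have positive profit, so every other valid attack contained in $(S,B)$ has strictly smaller net profit. This is stability.
\end{proof}

\end{document}
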